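\documentclass[10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\fr}{\mathfrak}
\newcommand{\Gm}{G^+_{\max}}
\newcommand{\Gc}{G^+_{cont}}
\newcommand{\Gg}{G^+_{geom}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Maximal and continuous orders]{Maximal and Continuous Orders on Hermitian Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Simon and Hartnick compared three bi-invariant partial orders on an infinite cyclic covering of the automorphism group of an irreducible bounded symmetric domain, and conjectured that they coincide. We decide this conjecture for every domain. We compute the maximal order in terms of the argument of the Bergman kernel, and deduce that in the tube type case it always equals the geometric order. It equals the maximal continuous order if and only if the Lie algebra is $\fr{su}(r,r)$ or $\fr{so}(2,n)$.
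\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be the universal covering of the automorphism group $PU(n,1)$ of the unit ball in $\C^n$, and let $\mu$ be its Guichardet-Wigner quasimorphism. One may call $g\in G$ positive if multiplication by $g$ never decreases $\mu$. One may also call $g$ positive if it can be approximated by products of elements of one-parameter semigroups with this property. For $n=1$ the two notions agree, and both say that $g$ moves every point of the universal covering of the circle forward \cite[Thm.~1.1]{BSH}. We will see that for $n\geq2$ a generator of the center of $G$ is positive in the first sense, but not in the second. The purpose of this article is to determine what happens for an arbitrary simple Hermitian Lie group.\\

Let $\D$ be an irreducible bounded symmetric domain, $G_0$ the identity component of its automorphism group and $\fr g$ the Lie algebra of $G_0$. Let $G$ be the quotient of the universal covering of $G_0$ by the torsion subgroup of $\pi_1(G_0)$. Up to multiples, $G$ has a unique nonzero continuous homogeneous quasimorphism $\mu$. In \cite{BSH}, Ben Simon and Hartnick consider three bi-invariant orders on $G$, which we specify by their order semigroups. The \emph{maximal order} is given by
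\[\Gm=\{g\in G\mid \forall h\in G:\ \mu(gh)\geq\mu(h)\}.\]
The \emph{maximal continuous order} goes back to Ol'shanski\u\i\ \cite{Ol}. By \cite[Prop.~3.7]{BSH} it is given by
\begin{equation}\label{cont}
\Gc=\overline{\langle\exp C\rangle},\qquad C:=\{X\in\fr g\mid \forall t>0:\ \exp(tX)\in\Gm\},
\end{equation}
and $C$ is a nonzero pointed invariant closed convex cone. Finally, if $\D$ is of tube type, then the universal covering $\check R$ of the Shilov boundary $\check S$ carries the closed order $\preceq$ defined by Kaneyuki's causal structure \cite{Kan}. The \emph{geometric order} is given by
\[\Gg=\{g\in G\mid\forall x\in\check R:\ gx\succeq x\}.\]
With compatible choices of signs, \cite[Thm.~1.2]{BSH} states that $\Gc\subset\Gm$, and that in the tube type case
\begin{equation}\label{chain}
\Gc\subset\Gg\subset\Gm.
\end{equation}
Conjecture 1.3 of \cite{BSH} asserts that all these inclusions are equalities. We find that one half of it holds in general, while the other half holds for exactly two series of groups:

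\begin{theorem}\label{ThmGeom}
If $\D$ is of tube type, then $\Gg=\Gm$.
\end{theorem}

\begin{theorem}\label{ThmCont}
We have $\Gc=\Gm$ if and only if $\fr g$ is isomorphic to $\fr{su}(r,r)$ with $r\geq1$ or to $\fr{so}(2,n)$ with $n\geq3$.
\end{theorem}

Thus the conjecture is true for $\fr{sp}(4,\R)\cong\fr{so}(2,3)$ and $\fr{so}^*(8)\cong\fr{so}(2,6)$. It is false for $\fr{sp}(2r,\R)$ and $\fr{so}^*(4r)$ with $r\geq3$, for $\fr e_{7(-25)}$, and for all domains which are not of tube type. In each of these cases we exhibit an explicit elliptic element of $\Gm\setminus\Gc$. Since $\Gm$ is a maximal conjugation-invariant subsemigroup of $G$ \cite[Prop.~3.6]{BSH}, Theorem \ref{ThmCont} also lists the groups for which the Lie semigroup $\Gc$ has this property.\\

Both theorems rest on a formula which is valid for all $\D$. Denote by $p$ the genus of $\D$, by $b(z,w)$ the argument of the Bergman kernel multiplied by $-2/p$, and by $\rho(g,z)$ the argument of the complex Jacobian of $g$ at $z$ multiplied by $2/p$. (The branches and the normalization of $\mu$ are fixed in Section \ref{SecKernel}.) Put
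\begin{equation}\label{delta}
\delta_g(z,w):=\rho(g,z)+b(z,w)-b(gz,w),\qquad \ell(g):=\inf_{h\in G}\big(\mu(gh)-\mu(h)\big).
\end{equation}

\begin{theorem}\label{ThmFormula}
For every $g\in G$ we have $\ell(g)=\inf_{z,w\in\D}\delta_g(z,w)$. In particular, $g\in\Gm$ if and only if $\delta_g\geq0$ on $\D\times\D$.
\end{theorem}

From this we obtain the maximal order of every aperiodic quasimorphism on a connected Lie group (Corollary \ref{AllLie}). This answers \cite[Problem 3.5]{BSH}, and also \cite[Problem 2.8]{BSH} for connected finite-dimensional Lie groups. For the groups where $\Gc\neq\Gm$ we do not give a comparable description of $\Gc$.\\

As far as we know, the conjecture had previously been decided only for $\fr{sl}_2(\R)$. The relation between $\mu$ and the geometric order was found by Clerc and Koufany \cite{CK} and developed in \cite{BSH2,BBHIW}. The function $b$ and its boundedness are familiar from \cite{DT,CO}, and the function $M$ in Section \ref{SecFormula} is a version of the Souriau index of \cite{CK}. Our counterexamples use the monotonicity of eigenvalues along causal paths of stably elliptic elements. This idea comes from Krein theory. It was applied to positive paths in the symplectic group by Lalonde and McDuff \cite{LM}, and the causal geometry of stably elliptic elements was studied by Hedicke \cite{He} and Hedicke and Neeb \cite{HN}. The additional ingredient here is Lemma \ref{Gap}, which prevents certain causal paths in the interior of $\Gm$ from leaving the stably elliptic set.\\

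The article is organized as follows. Section \ref{SecMax} contains the proof of Theorem \ref{ThmFormula}, and Section \ref{SecGeom} that of Theorem \ref{ThmGeom}. In Section \ref{SecEq} we show that $\Gc=\Gm$ for the two series in Theorem \ref{ThmCont}. In Section \ref{SecNeq} we establish a criterion for an element to lie outside $\Gc$ and apply it to all remaining groups.

\section{The maximal order of the Guichardet-Wigner quasimorphism}\label{SecMax}

\subsection{The argument of the Bergman kernel}\label{SecKernel}
We refer to \cite{Loos,FK90,FK} for the structure theory used below. We realize $\D$ as a circled convex domain in a Jordan triple system $V$ of rank $r$ and genus $p$. The stabilizer of $0$ in $G$ is denoted by $K$; it acts linearly on $V$. Let $\fr g=\fr k\oplus\fr p$ be the Cartan decomposition, and let $J\in\fr k$ be the element with $\exp(tJ)z=e^{it}z$. For $\theta\in\R$ we write $\{\theta\}\in[0,2\pi)$ for its residue modulo $2\pi$.

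The Bergman kernel is a multiple of $\cN^{-p}$, where the generic norm $\cN(z,w)=\overline{\cN(w,z)}$ is a polynomial of degree $r$ in $z$. It satisfies $\cN(0,w)=1$ and has no zeros on $\D\times\overline\D$. Elements of $G_0$ extend holomorphically across $\partial\D$, and
\begin{equation}\label{Ntrans}
\cN(gz,gw)^p=\det g'(z)\,\cN(z,w)^p\,\overline{\det g'(w)}.
\end{equation}
If $c_j$ are pairwise orthogonal tripotents of ranks $r_j$, then
\begin{equation}\label{Npoly}
\cN\Big(\sum z_jc_j,\sum w_jc_j\Big)=\prod(1-z_j\bar w_j)^{r_j}.
\end{equation}
We call $z,w\in\overline\D$ \emph{transversal} if $\cN(z,w)\neq0$. In this case $\cN(\lambda z,w)=\prod_{j=1}^r(1-\lambda\lambda_j)$ for $\lambda \in \C$, with $|\lambda_j|\leq1$ and $\lambda_j\neq1$, and we put
\[b(z,w):=2\sum_j{\rm Arg}(1-\lambda_j)\in(-r\pi,r\pi).\]
This function is continuous on the set of transversal pairs. It is pluriharmonic in either variable as long as that variable lies in $\D$. By \eqref{Npoly},
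\begin{equation}\label{btorus}
b\Big(\sum e^{i\phi_j}c_j,\sum e^{i\psi_j}c_j\Big)=\sum r_j\big(\{\phi_j-\psi_j\}-\pi\big)\qquad(\phi_j-\psi_j\notin2\pi\Z).
\end{equation}

On $\widetilde{G_0}\times\overline\D$ let $\rho(g,z)$ be the continuous branch of $\frac2p\arg\det g'(z)$ with $\rho(e,z)=0$. Then $\rho(gh,z)=\rho(g,hz)+\rho(h,z)$. On $\pi_1(G_0)$ this cocycle is a nonzero homomorphism to $\R$, so it descends to $G$. Since $G$ is connected, \eqref{Ntrans} gives
\begin{equation}\label{btrans}
b(gz,gw)=b(z,w)+\rho(g,z)-\rho(g,w)
\end{equation}
for transversal $z,w$. As $b$ is bounded, $\rho(\cdot,0)$ is a quasimorphism, and we may normalize $\mu$ by
\[\mu(g)=\lim_{n\to\infty}\rho(g^n,z)/n\qquad(z\in\overline\D).\]
We record three consequences. First,
\begin{equation}\label{fixed}
\mu(g)=\rho(g,z)\quad\text{whenever }z\in\overline\D\text{ and }gz=z.
\end{equation}
Second, $\mu$ is injective on $Z(G)\cong\Z$ and additive on commuting elements. So an element of $G$ is determined by its image in $G_0$ and its value under $\mu$. Third, $\mu$ vanishes on $\exp\fr p$, because $\exp(\pi J)$ conjugates these elements to their inverses.

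\subsection{A formula for the maximal order}\label{SecFormula}
We use \eqref{delta} to define $\delta_g(z,w)$ whenever $w$ is transversal to both $z$ and $gz$. Let $G$ act on $\overline\D\times\R$ by $g(z,s)=(gz,s+\rho(g,z))$. For $\hat z=(z,s)$ and $\hat w=(w,t)$ with $z,w$ transversal put
\[M(\hat z,\hat w):=s-t-b(z,w).\]
By \eqref{btrans} the function $M$ is $G$-invariant, and
\begin{equation}\label{M}
\delta_g(z,w)=M(g\hat z,\hat w)-M(\hat z,\hat w).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmFormula}]
Let $c$ be the infimum of $\delta_g$ on $\D\times\D$, and let $h\in G$. For $\hat z,\hat w\in\D\times\R$ we have $M(gh\hat z,\hat w)\geq M(\hat z,h^{-1}\hat w)+c$. By induction,
\[M((gh)^n\hat z,\hat w)\geq M(h^n\hat z,\hat w)+nc.\]
Dividing by $n$ and passing to the limit gives $\mu(gh)\geq\mu(h)+c$. Thus $\ell(g)\geq c$.

For the converse we first claim that $\delta_g(x,y)\geq\ell(g)$ for all $x,y\in\check S$ for which the left side is defined. The group $G$ is transitive on transversal pairs in $\check S$. Hence there is a one-parameter group $a_t$, conjugate into $\exp\fr p$, which fixes $x$ and $y$ and satisfies $a_tz\to x$ as $t\to\infty$, uniformly on compact sets of points $z\in\overline\D$ transversal to $y$. (In the Siegel domain model with $x=0$ and $y=\infty$, these are the dilations.) By \eqref{fixed} we have $\rho(a_t,y)=\mu(a_t)=0$.

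Let $B$ be the intersection of $\overline\D$ with a closed ball around $gx$, so small that all points of $B$ are transversal to $y$. For large $t$ the map $ga_t$ sends the compact convex set $B$ into itself, so it has a fixed point $z_t\in B$. Then $a_tz_t\to x$ and $z_t=ga_tz_t\to gx$. By \eqref{fixed} and \eqref{btrans},
\[\mu(ga_t)-\mu(a_t)=\rho(g,a_tz_t)+b(a_tz_t,y)-b(z_t,y)\longrightarrow\delta_g(x,y).\]
This proves the claim.

Now let $u$ be a bounded pluriharmonic function on $\D$ which extends continuously to almost every point of $\check S$, with boundary values $\geq\ell(g)$. For $t<1$, $u(0)$ is the mean of $u(ty)$ with respect to the $K$-invariant probability measure on $\check S$. Dominated convergence gives $u(0)\geq\ell(g)$, and composing with automorphisms gives $u\geq\ell(g)$ on $\D$. For $x\in\check S$ this applies to $u=\delta_g(x,\cdot)$, since the points which are not transversal to $x$ or to $gx$ form a proper real analytic subset of $\check S$. Consequently it also applies to $u=\delta_g(\cdot,w)$ for each $w\in\D$. Thus $c\geq\ell(g)$.
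\end{proof}

By continuity, the inequality $\delta_g\geq\ell(g)$ holds wherever $\delta_g$ is defined.

\subsection{The case of connected Lie groups}
Let $f$ be an aperiodic homogeneous quasimorphism on a connected Lie group $H$; aperiodic means that $f$ vanishes on no nontrivial normal subgroup. By \cite[Thm.~3.4]{BSH}, the universal covering of $H$ is a product $Z\times\widetilde G_1\times\dots\times\widetilde G_l$. Here $Z$ is trivial or $\R$, and $\widetilde G_j$ is simple Hermitian with domain $\D_j$. The lift of $f$ is $f_0+\sum\lambda_j\mu_j$, where $f_0$ is linear on $Z$ and $\lambda_j\in\R$.

\begin{corollary}\label{AllLie}
An element of $H$ with lift $(t,g_1,\dots,g_l)$ is positive for the maximal order of $f$ if and only if
\[f_0(t)+\sum_j\lambda_j\delta_{g_j}(z_j,w_j)\geq0\qquad\text{for all }z_j,w_j\in\D_j.\]
\end{corollary}
\begin{proof}
The infimum of $f(gh)-f(h)$ can be computed in each factor separately. For $\lambda_j\geq0$ we apply Theorem \ref{ThmFormula}. For $\lambda_j<0$ we use in addition that $\sup_h(\mu(gh)-\mu(h))=-\ell(g^{-1})$ and $\delta_{g^{-1}}(gz,w)=-\delta_g(z,w)$.
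\end{proof}

\section{Comparison to the geometric order}\label{SecGeom}

Assume that $\D$ is of tube type. Then $V$ is the complexification of a Euclidean Jordan algebra with unit $\one$ and determinant $\det$. The points of $\check S$ are the elements $\sum e^{i\phi_j}c_j$, where $c_1,\dots,c_r$ is a Jordan frame. The universal covering of $\check S$ is
\[\check R=\{(x,s)\in\check S\times\R\mid\det x=e^{is}\},\]
see \cite{CK}, and $K$ acts transitively on it.

The action of $G$ on $\check R$ is the restriction of the action in Section \ref{SecFormula}. Indeed, \eqref{btorus} and $K$-invariance give $e^{ib(x,y)}=(-1)^r\det x/\det y$ for transversal $x,y\in\check S$. By \eqref{btrans}, the quantity $e^{i\rho(g,x)}\det x/\det gx$ is therefore independent of $x$. So it is a character of $G$, hence trivial. In particular $\mu(Z(G))\subset2\pi\Z$.

Given a Jordan frame and $\phi\in\R^r$, write $[\phi]:=(\sum e^{i\phi_j}c_j,\sum\phi_j)\in\check R$. Every point of $\check R$ has this form, and $[0]=(\one,0)$ for every frame. If all $\phi_j\geq0$, then $t\mapsto[t\phi]$ is a causal curve. In general $[\phi]$ does not change if we add to the $\phi_j$ multiples of $2\pi$ with sum zero. Hence
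\begin{equation}\label{future}
\sum_j\lfloor\phi_j/2\pi\rfloor\geq0\quad\Longrightarrow\quad[\phi]\succeq[0].
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmGeom}]
By \eqref{chain} we have to show that $g\hat x\succeq\hat x$ for $g\in\Gm$ and $\hat x\in\check R$. After conjugating $g$ we may assume that $\hat x=[0]$. Write $g[0]=[\phi]$. For small $\epsilon>0$, \eqref{btorus} gives
\begin{equation}\label{floor}
\ell(g)\leq\delta_g(\one,e^{-i\epsilon}\one)=\sum_j(\phi_j-\{\phi_j\})=2\pi\sum_j\lfloor\phi_j/2\pi\rfloor.
\end{equation}
Since $\ell(g)\geq0$, the theorem follows from \eqref{future}.
\end{proof}

\begin{remark}
Theorem \ref{ThmFormula} also provides a geometric order when $\D$ is not of tube type. For $\hat x,\hat x'\in\check S\times\R$ declare $\hat x\preceq\hat x'$ if $M(\hat x,\cdot)\leq M(\hat x',\cdot)$ on $\D\times\R$. This relation is closed, transitive and $G$-invariant. It is antisymmetric because $b(x,\cdot)$ determines $\cN(x,\cdot)$ and hence $x$. By \eqref{M} and the minimum principle above, $\Gm$ consists of those $g$ with $g\hat x\succeq\hat x$ for all $\hat x \in \check S\times\R$.
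\end{remark}

\section{Groups whose maximal order is continuous}\label{SecEq}

\subsection{Frames and the Lie wedge}\label{SecFrames}
In this subsection $\D$ is arbitrary. Fix a Cartan subalgebra $\fr t\subset\fr k$. It acts on $V$ with simple weights $i\alpha$, $\alpha\in\Delta$, where $\Delta$ is the set of positive non-compact roots. For $X\in\fr t$ we abbreviate
\[\mu(X):=\mu(\exp X)=\frac2p\sum_{\alpha\in\Delta}\alpha(X).\]
The weight space of $\alpha$ is spanned by a tripotent $c_\alpha$, whose rank $r_\alpha$ is $1$ for long roots and $2$ for short roots. (If there is only one root length, all roots count as long.) Let $H_\alpha\in\fr t$ be half the coroot of $\alpha$, so that $\alpha(H_\alpha)=1$. Then $\mu(H_\alpha)=r_\alpha$, and $\beta(H_\alpha)=0$ if $c_\beta$ is orthogonal to $c_\alpha$. The eigenvalues of ${\rm ad}\,H_\alpha$ lie in $\{0,\pm i/2,\pm i\}$.

We call $F\subset\Delta$ a \emph{frame} if the $c_\alpha$, $\alpha\in F$, are pairwise orthogonal and $\sum_Fr_\alpha=r$. Every element of $\Delta$ lies in a frame. Put
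\[\ell_F(X):=\mu(X)-\sum_{\alpha\in F}r_\alpha\{\alpha(X)\}\qquad(X\in\fr t).\]
If $x=\sum_Fe^{i\phi_\alpha}c_\alpha\in\check S$ and $\epsilon>0$ is small, then \eqref{btorus} gives
\begin{equation}\label{test}
\ell(\exp X)\leq\delta_{\exp X}(x,e^{-i\epsilon}x)=\ell_F(X).
\end{equation}
In the tube type case, the action of $\exp X$ on $\det x$ shows that $\mu(X)=\sum_Fr_\alpha\alpha(X)$ for every frame $F$.

\begin{lemma}\label{Wedge}
{\rm (i)} Every $\alpha\in\Delta$ is non-negative on $C\cap\fr t$.

{\rm (ii)} For small $\epsilon>0$ the element $\exp(\epsilon J)$ lies in the interior of $\Gm$. In particular this interior is dense in $\Gm$, and $\mu$ is positive on it.
\end{lemma}
\begin{proof}
(i) If $\alpha(Y)<0$ and $\alpha\in F$, then $\ell_F(tY)<0$ for small $t>0$. So $Y\notin C$ by \eqref{test}.

(ii) As $\fr g$ is simple, $C$ has interior points. The average of one of them over $\Ad(K)$ is an interior point in $\R J$. It is nonzero since $C$ is pointed, and a positive multiple of $J$ by (i). Now use that $\exp$ is a local diffeomorphism near $0$. For the last statement, multiply by $\exp(\pm\epsilon J)$.
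\end{proof}

\subsection{Reduction along a polydisc}
We write $g\geq_c h$ if $gh^{-1}\in\Gc$, and we say that $g$ \emph{dominates} $h$ if $g\geq_ch'$ for some conjugate $h'$ of $h$. Let $G_1=\widetilde{SU}(1,1)$ be the group associated with the unit disc, and let $R_\theta\in G_1$ be the rotation by $\theta\in\R$. An elliptic element $s\in G_1$ is conjugate to $R_{\mu(s)}$. A hyperbolic element satisfies $\mu(s)\in2\pi\Z$.

\begin{lemma}\label{RankOne}
Let $s\in G_1$ be hyperbolic and $0<\epsilon<2\pi$. Then $\ell(s)\leq\mu(s)-2\pi$, and $s$ is the product of a conjugate of $R_\theta$, for some $\theta>0$, and a conjugate of $R_{\mu(s)-\epsilon}$.
\end{lemma}
\begin{proof}
Multiplying by a central element, we may assume that $\mu(s)=0$. Then $s$ moves some point of $\check R=\R$ backward, so $\ell(s)\leq-2\pi$ by \eqref{floor}.

We may assume that $s$ maps to ${\rm diag}(\lambda,\lambda^{-1})\in SL_2(\R)$, where $\lambda\neq\pm1$. For every $a\in\R$ some conjugate $q$ of $R_\epsilon$ has diagonal entries $\cos\frac\epsilon2\pm a\sin\frac\epsilon2$. Hence we can choose $q$ such that $sq$ has trace zero. Since $q$ moves all points of $\R$ forward, we have $\mu(sq)\geq\mu(s)=0$. So $sq$ is conjugate to $R_\theta$ with $\theta>0$, and $s=(sq)q^{-1}$.
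\end{proof}

A frame $\{\alpha_1,\dots,\alpha_r\}$ of long roots spans a polydisc in $\D$. There is a homomorphism $\iota:G_1^r\to G$ which acts coordinatewise on this polydisc, with $\iota(R_{\theta_1},\dots,R_{\theta_r})=\exp\sum\theta_jH_{\alpha_j}$. In the two cases below we will see that $H_{\alpha_j}\in C$.

\begin{lemma}\label{Reduction}
Assume that all $H_{\alpha_j}$ lie in $C$. Let $g=m\,\iota(s_1,\dots,s_r)\in\Gm$, where $m$ commutes with the image of $\iota$, fixes the polydisc pointwise and has $\mu(m)=0$, and where each $s_j$ is elliptic or hyperbolic. Let $0<\epsilon<2\pi$. Put $\theta_j:=\mu(s_j)$ if $s_j$ is elliptic and $\theta_j:=\mu(s_j)-\epsilon$ otherwise. Then
\[\sum_j\lfloor\theta_j/2\pi\rfloor\geq0,\]
and $g$ dominates $m\,\iota(R_{\theta_1},\dots,R_{\theta_r})$.
\end{lemma}
\begin{proof}
On the polydisc, $b$ is the sum of the corresponding functions of the $r$ discs, by \eqref{Npoly}. By \eqref{btrans}, the difference $\rho(\iota(s),z)-\sum\rho(s_j,z_j)$ is therefore independent of $z$. So it is a homomorphism $G_1^r\to\R$, hence zero. Also $\rho(m,z)=0$ by \eqref{fixed}. Thus $\delta_g(z,w)=\sum\delta_{s_j}(z_j,w_j)$ on the polydisc. Theorem \ref{ThmFormula}, \eqref{test} and Lemma \ref{RankOne} now give
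\[0\leq\ell(g)\leq\sum\ell(s_j)\leq2\pi\sum\lfloor\theta_j/2\pi\rfloor.\]
The last assertion follows from Lemma \ref{RankOne} and the assumption $H_{\alpha_j}\in C$.
\end{proof}

The semigroup $\Gc$ is closed. By Lemma \ref{Wedge}, the equality $\Gc=\Gm$ thus follows once $\Gc$ contains every interior point of $\Gm$ which is represented by a matrix with pairwise distinct eigenvalues. Note also that, by \eqref{chain}, an element of $\fr g$ belongs to $C$ if its flow lines on $\check S$ are causal.

\subsection{The groups $SU(r,r)$}
\begin{proposition}\label{SU}
If $\fr g=\fr{su}(r,r)$, then $\Gc=\Gm$.
\end{proposition}
\begin{proof}
Here $G_0=PU(r,r)$, $V=M_r(\C)$ and $\check S=U(r)$. A curve $u(t)$ in $U(r)$ is causal if $-i\dot uu^{-1}\geq0$. For real diagonal $r\times r$ matrices $\sigma,\tau$, let $D(\sigma;\tau)\in K$ be the exponential of $i\,{\rm diag}(\sigma,\tau) \in \fr u(r,r)$. It acts by $v\mapsto e^{i\sigma}ve^{-i\tau}$, and $\mu(D(\sigma;\tau))=\sum(\sigma_j-\tau_j)$. If $\min\sigma_j\geq\max\tau_j$, then the curves $e^{it\sigma}ue^{-it\tau}$ are causal, so
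\begin{equation}\label{Dpos}
\min\sigma_j\geq\max\tau_j\quad\Longrightarrow\quad D(\sigma;\tau)\in\exp C.
\end{equation}
For the diagonal polydisc we have $\iota(R_{\theta_1},\dots,R_{\theta_r})=D(\theta/2;-\theta/2)$. In particular $H_{\alpha_j}\in C$.

Let $g\in\Gm$ be represented by a matrix in $U(r,r)$ with distinct eigenvalues. The eigenvalues off the unit circle come in pairs $\lambda,\bar\lambda^{-1}$, and each pair determines an invariant plane of signature $(1,1)$. Each eigenvalue on the circle is \emph{positive} or \emph{negative}, according to the sign of the Hermitian form on its eigenline. There are equally many of both kinds.

Going once around the circle counterclockwise, count $+1$ for each positive and $-1$ for each negative eigenvalue. Let $I$ be an open arc, free of eigenvalues, on which the running total is minimal. Starting from $I$, the $j$-th positive eigenvalue comes before the $j$-th negative one, and we pair these two. Then, for each pair, the counterclockwise arc from the negative to the positive eigenvalue contains $I$.

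We have now split $\C^{r,r}$ into $r$ orthogonal invariant planes of signature $(1,1)$. After conjugation we may thus write
\[g=D(\psi;\psi)\,\iota(s_1,\dots,s_r)\]
with each $s_j$ elliptic or hyperbolic. No extra central factor is needed, because $Z(G)$ is generated by $D(\pi E_{11};\pi E_{11})\,\iota(R_{2\pi},e,\dots,e)$, on which $\mu$ takes the value $2\pi$. By Lemma \ref{Reduction}, $g$ dominates $D(\sigma;\tau)$, where $\sigma=\psi+\theta/2$ and $\tau=\psi-\theta/2$. Moreover $n:=\sum\lfloor\theta_j/2\pi\rfloor\geq0$.

Consider the counterclockwise arc from $e^{i\tau_j}$ to $e^{i\sigma_j}$, which has length $\{\theta_j\}$. If $s_j$ is elliptic, it contains $I$. If $s_j$ is hyperbolic, it omits only an arc of length $\epsilon$. So for small $\epsilon$ all $r$ arcs have a common point $e^{i\omega}$. Choose $\sigma_j'\geq\omega\geq\tau_j'$, congruent to $\sigma_j,\tau_j$ modulo $2\pi$, with $\sigma_j'-\tau_j'=\{\theta_j\}$. Then add $2\pi n$ to $\sigma_1'$. The elements $D(\sigma';\tau')$ and $D(\sigma;\tau)$ have the same image in $G_0$ and the same value of $\mu$, so they are equal. By \eqref{Dpos} we obtain $g\in\Gc$.
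\end{proof}

\subsection{The groups $SO(2,n)$}
\begin{proposition}\label{SO}
If $\fr g=\fr{so}(2,n)$ with $n\geq3$, then $\Gc=\Gm$.
\end{proposition}
\begin{proof}
Here $\check R=\R\times S^{n-1}$ is the Einstein universe, in which $(a,x)\preceq(a',x')$ means $a'-a\geq\dist(x,x')$. The group $G$ is the covering of $SO_0(2,n)$ with $K=\R\times SO(n)$. This subgroup acts on $\check R$ in the obvious way, and $\mu(a,Q)=2a$.

Let $\angle Q\in[0,\pi]$ be the largest rotation angle of $Q\in SO(n)$. Then $\angle Q=\max_x\dist(x,Qx)$, and $Q=\exp Y$ with $\|Y\|=\angle Q$. Hence
\begin{equation}\label{KSO}
(a,Q)\in\Gg\iff a\geq\angle Q\iff(a,Q)\in\exp(C\cap\fr k).
\end{equation}
In particular $(a,Q)\in\Gc$ whenever $a\geq\pi$.

The image of $\iota$ is the connected subgroup corresponding to $\fr{so}(2,2)$. Both $H_{\alpha_j}$ translate $\R$ and rotate one plane of $\R^n$ with speed $1/2$, so they lie in $C$. The diagonal elements $\iota(s,s)$ form the subgroup corresponding to $\fr{so}(2,1)$, and $\iota(R_\theta,R_\theta)=(\theta,1)$. This subgroup contains the kernel of $G\to SO_0(2,n)$.

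Let $g$ be an interior point of $\Gm$ whose image in $SO_0(2,n)$ has distinct eigenvalues. Since the determinant is $1$, none of them is $-1$. So $\R^{2,n}$ is an orthogonal sum of invariant subspaces of the following kinds: definite planes, planes of signature $(1,1)$ with real eigenvalues, subspaces of signature $(2,2)$, and at most one fixed line. Up to conjugation there are three cases.

\emph{Case 1: $g\in K$.} Then $g\in\Gc$ by Theorem \ref{ThmGeom} and \eqref{KSO}.

\emph{Case 2: $g=m\,\iota(s_1,s_2)$ with $m\in SO(n-2)$.} Both $s_j$ are semisimple and non-central. Unless we are in Case 1, one of them, say $s_1$, is hyperbolic. By Lemma \ref{Reduction}, $g$ dominates an element $(a,Q)$ with
\[2a=\theta_1+\theta_2\geq\{\theta_1\}+\{\theta_2\}=2\pi-\epsilon+\{\theta_2\}.\]
Here $\{\theta_2\}$ is either a positive constant or $2\pi-\epsilon$. So $a\geq\pi$ for small $\epsilon$, and $g\in\Gc$.

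\emph{Case 3: $g=m\,\iota(s,s)$ with $m\in SO(n-1)$ and $s$ hyperbolic.} Then $2\mu(s)=\mu(g)>0$, so $\mu(s)\geq2\pi$. By Lemma \ref{RankOne}, $g$ dominates $(\mu(s)-\pi,m)$, which lies in $\Gc$.
\end{proof}

\section{Groups whose maximal order is not continuous}\label{SecNeq}

We return to an arbitrary domain $\D$, and equip $K$ with the bi-invariant metric coming from the Killing form.

\subsection{A spectral gap in the interior of $\Gm$}
The point of the following lemma is that $\eta$ does not depend on the conjugating element.

\begin{lemma}\label{Gap}
For every identity neighborhood $U\subset G$ there exists $\eta>0$ with the following property. Let $g$ be conjugate to $\exp X$, where $X\in\fr t$, and assume that $gU\subset\Gm$. If $F$ is a frame and $\alpha\in F$ satisfies $\ell_F(X)<2\pi r_\alpha$, then $\{\alpha(X)\}\geq\eta$.
\end{lemma}
\begin{proof}
There are finitely many pairs $(F,\alpha)$, so we may fix one. Let $x_0:=\sum_{\beta\in F}c_\beta\in\check S$ and $\hat x_0:=(x_0,0)$. Choose an Iwasawa decomposition $G=KAN$ such that $AN$ fixes $x_0$. On the solvable group $AN$ the quasimorphism $\mu$ is a homomorphism. It vanishes on $A$ and on $N=[AN,AN]$. Hence $AN$ fixes $\hat x_0$, by \eqref{fixed}. For $a\in G$ let $\kappa_a(\phi)$ be the $K$-component of $a\exp(\phi H_\alpha)$, so that
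\[a\exp(\phi H_\alpha)\hat x_0=\kappa_a(\phi)\hat x_0.\]

We claim that the length of $\kappa_a|_{[0,4\pi]}$ is bounded by a constant $L$ independent of $a$. In a suitable orthonormal basis of $\fr g$, the group $\Ad(AN)$ is upper triangular with positive diagonal. So $\Ad\kappa_a(\phi)$ arises from $\Ad(a\exp\phi H_\alpha)$ by the Gram-Schmidt process. The entries of the latter matrix are trigonometric polynomials of degree at most $2$ in $\phi/2$. Hence the square of each entry of $\Ad\kappa_a(\phi)$ is a quotient of trigonometric polynomials in $\phi/2$, with degrees bounded in terms of $\dim\fr g$. A non-constant entry thus takes each value in $[-1,1]$ a bounded number of times per period. This bounds its total variation, and the claim follows.

Choose $\eta\in(0,2\pi)$ such that $U$ contains the ball of radius $L\eta/4\pi$ around $e$ in $K$. Write $g=a\exp(X)a^{-1}$, and suppose that $\{\alpha(X)\}<s<\eta$ for some $s$. The speed of $\kappa_a$ is $4\pi$-periodic. By averaging we find $\phi$ such that $\kappa_a|_{[\phi-s,\phi]}$ has length at most $Ls/4\pi$. Then $u:=\kappa_a(\phi-s)\kappa_a(\phi)^{-1}$ lies in $U$.

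Put $\hat x:=\exp(\phi H_\alpha)\hat x_0$ and $g_1:=a^{-1}gua\in\Gm$. We have $ua\hat x=a\exp(-sH_\alpha)\hat x$, and therefore $g_1\hat x=\exp(X-sH_\alpha)\hat x$. Let $x\in\check S$ be the point below $\hat x$. By \eqref{M} and \eqref{test},
\[\ell(g_1)\leq\delta_{g_1}(x,e^{-i\epsilon}x)=\ell_F(X-sH_\alpha)=\ell_F(X)-2\pi r_\alpha<0.\]
This contradicts $g_1\in\Gm$.
\end{proof}

\subsection{A criterion for lying outside $\Gc$}
Let $K'$ be the set of those $k\in K$ which do not have the eigenvalue $1$ on $V$. Let $\mathcal E\subset G$ be the union of the conjugates of $K'$. This is the set of stably elliptic elements, which is studied in detail in \cite{HN}. We include the proofs of the facts we need.

\begin{lemma}\label{Elliptic}
{\rm (i)} The set $\mathcal E$ is open. Each $g\in\mathcal E$ has a unique fixed point in $\D$, which depends smoothly on $g$.

{\rm (ii)} The union of the conjugates of a compact subset of $K'$ is closed in $G$.

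{\rm (iii)} Let $g(t)$ be a piecewise smooth path in $\mathcal E$ with $g^{-1}\dot g\in C$. Let $a(t)$ be a horizontal lift of its path of fixed points, i.e.\ $a(t)0$ is fixed by $g(t)$ and $a^{-1}\dot a\in\fr p$. Then $k:=a^{-1}ga$ is a path in $K'$ with $k^{-1}\dot k\in C\cap\fr k$.
\end{lemma}
\begin{proof}
(i) Two fixed points would be joined by a geodesic of fixed points, which would produce the eigenvalue $1$. The rest follows from the implicit function theorem.

(ii) Since $\D$ has non-positive curvature, there is $c>0$ such that $\dist(kz,z)\geq c\dist(z,0)$ for all $z\in\D$ and all $k$ in the given compact set. If $a_nk_na_n^{-1}$ converges, it follows that $a_n^{-1}0$ is bounded. So $a_n$ subconverges modulo the center.

(iii) We have $k^{-1}\dot k=\Ad(a^{-1})(g^{-1}\dot g)+(1-\Ad k^{-1})(a^{-1}\dot a)$. The left side lies in $\fr k$ and the last term lies in $\fr p$. So $k^{-1}\dot k$ is the $\fr k$-component of an element of $C$. The projection onto $\fr k$ is $\frac12(1+\Ad\exp\pi J)$, which preserves $C$.
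\end{proof}

\begin{proposition}\label{Trap}
Let $X_0\in\fr t$ and $\Phi:=\{\alpha\in\Delta\mid\alpha(X_0)\in2\pi\Z\}$. Assume that $k_0:=\exp X_0\neq e$ and that the following hold:
\begin{itemize}
\item[(T1)] If $Y\in\fr t$ satisfies $\alpha(Y)\geq0$ for all $\alpha\in\Delta$ and $\alpha(Y)=0$ for all $\alpha\in\Phi$, then $Y=0$.
\item[(T2)] Every $\alpha\in\Phi$ lies in a frame $F_\alpha$ with $\ell_{F_\alpha}(X_0)<2\pi r_\alpha$.
\end{itemize}
Then $k_0\notin\Gc$.
\end{proposition}
\begin{proof}
\emph{Step 1: A time function near $k_0$.} Let $B\subset K$ be a small closed ball around $k_0$. For $k\in B$, exactly $|\Phi|$ eigenvalues of $k$ on $V$ are close to $1$, and the others stay away from $1$. Let $f(k)$ be the sum of the principal arguments of the former. This is a smooth function on $B$. Its derivative at $k_0$ in the direction $Z\in\fr k$ is the imaginary part of the trace of the compression of $Z$ to $\ker(k_0-1)$. This equals $\sum_{\alpha\in\Phi}\alpha(Z_{\fr t})$, where $Z_{\fr t}$ is the average of $Z$ over $\Ad(\exp\fr t)$.

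If $0\neq Z\in C\cap\fr k$, then $0\neq Z_{\fr t}\in C\cap\fr t$ because $C$ is pointed. So the derivative is positive, by (T1) and Lemma \ref{Wedge}. After shrinking $B$ we obtain $c>0$ with
\begin{equation}\label{time}
df_k(kZ)\geq c\,|Z|\qquad(k\in B,\ Z\in C\cap\fr k).
\end{equation}

Each $k\in B$ is conjugate in $K$ to $\exp(X_0+Y)$, with $Y\in\fr t$ as small as we wish if $B$ is small enough. Then $f(k)=\sum_\Phi\alpha(Y)$. For $\alpha\in\Phi$ we have $\ell_{F_\alpha}(X_0+Y)\leq\ell_{F_\alpha}(X_0)+O(|Y|)$. If $\alpha(Y)<0$, we even have $\ell_{F_\alpha}(X_0+Y)\leq\ell_{F_\alpha}(X_0)-2\pi r_\alpha+O(|Y|)$. By (T2) and \eqref{test} we may therefore fix $B$ so small that
\begin{equation}\label{local}
\ell_{F_\alpha}(X_0+Y)<2\pi r_\alpha\quad\text{and}\quad\alpha(Y)\geq0\qquad(k\in B\cap\Gm,\ \alpha\in\Phi).
\end{equation}
In particular $f\geq0$ on $B\cap\Gm$.

\emph{Step 2: A causal path.} Suppose that $k_0\in\Gc$. Let $\epsilon>0$ be small and $q:=\exp(\epsilon J)$. By Lemma \ref{Wedge} there is an identity neighborhood $U$ with $qU\subset\Gm$. Let $\eta$ be the constant of Lemma \ref{Gap} for this $U$. Note that $k_0q\in K'$ and $f(k_0q)=|\Phi|\epsilon$.

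By \eqref{cont} there is a piecewise smooth path $s:[0,1]\to\Gc$ with $s(0)=e$ and $s^{-1}\dot s\in C$, such that $s(1)$ is as close to $k_0$ as we wish. Put $g(t):=s(t)q$. Then $g^{-1}\dot g\in C$ and $g(t)U\subset\Gm$ for all $t$. By Lemma \ref{Elliptic}(i) we can arrange that $g(1)=a(1)k(1)a(1)^{-1}$, where $k(1)\in K'$ satisfies
\[\dist(k(1),k_0)\leq c_1\epsilon,\qquad f(k(1))\leq c_1\epsilon.\]
Here and below the constants $c_1,c_2$ are independent of $\epsilon$.

\emph{Step 3: The path stays in $\mathcal E$.} Continue $a(t)$ and $k(t)$ backward from $t=1$, as in Lemma \ref{Elliptic}(iii). Let $t_0$ be the infimum of those $t$ for which $g([t,1])\subset\mathcal E$ and $k([t,1])\subset B$. For $t>t_0$ we have $k(t)\in B\cap\Gm$, so $f(k(t))\geq0$. By \eqref{time}, the length of $k|_{[t,1]}$ is at most $f(k(1))/c$. Thus
\begin{equation}\label{close}
\dist(k(t),k_0)\leq c_2\epsilon\qquad(t_0<t\leq1).
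\end{equation}
We may assume that $c_2\epsilon$ is less than the radius of $B$.

By \eqref{local} and Lemma \ref{Gap}, the $|\Phi|$ eigenvalues of $k(t)$ near $1$ all have argument at least $\eta$. So $k(t)$ stays in a compact subset of $K'$, and Lemma \ref{Elliptic}(ii) gives $g(t_0)\in\mathcal E$. Hence $a$ and $k$ extend to a neighborhood of $t_0$ in $[0,1]$, and $k(t_0)$ lies in the interior of $B$. This forces $t_0=0$.

The only fixed point of $g(0)=q$ is $0$, so $a(0)\in K$ and $k(0)=q$. Now \eqref{close} gives $\dist(\exp(\epsilon J),k_0)\leq c_2\epsilon$. Letting $\epsilon\to0$ we obtain $k_0=e$, a contradiction.
\end{proof}

\subsection{Domains which are not of tube type}
\begin{proposition}\label{NonTube}
If $\D$ is not of tube type, then there is a central element $\zeta\in G$ with $0<\mu(\zeta)<2\pi$. Every such element lies in $\Gm\setminus\Gc$.
\end{proposition}
\begin{proof}
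For $\fr{su}(r,n)$ with $r<n$, the space $V$ consists of $r\times n$ matrices and $p=r+n$. Rotating one column by $2\pi$ defines a central element with $\mu=4\pi r/(r+n)<2\pi$.

In the other two cases we use the central elements $\exp(2\pi J)$ and $\exp(4\pi H_\alpha)$, on which $\mu$ takes the values $4\pi\dim V/p$ and $4\pi$. For $\fr{so}^*(2n)$ with $n$ odd, we have $\dim V=n(n-1)/2$ and $p=2n-2$. The first value is $n\pi$, so $\pi\in\mu(Z(G))$. For $\fr e_{6(-14)}$ we have $\dim V=16$ and $p=12$. The first value is $16\pi/3$, so $4\pi/3\in\mu(Z(G))$.

Now let $\zeta$ be as in the statement. Then $\mu(\zeta h)=\mu(\zeta)+\mu(h)$ for all $h$, so $\zeta\in\Gm$. Write $\zeta=\exp X_0$ with $X_0\in\fr t$. Then $\Phi=\Delta$, so (T1) holds. For every frame we have $\ell_F(X_0)=\mu(\zeta)<2\pi$, so (T2) holds. Thus Proposition \ref{Trap} applies.
\end{proof}

\subsection{The remaining domains of tube type}
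\begin{proposition}\label{Tube}
If $\fr g$ is $\fr{sp}(2r,\R)$ or $\fr{so}^*(4r)$ with $r\geq3$, or $\fr e_{7(-25)}$, then $\Gg\neq\Gc$.
\end{proposition}
\begin{proof}
We will use an element
\[k_0=\zeta\exp(tY_0)=\exp X_0,\]
where $\zeta$ is central with $\mu(\zeta)=2\pi\nu>0$, where $Y_0\in\fr t$, and where $t>0$ is small. Then $k_0\neq e$ and $\Phi=\{\alpha\in\Delta\mid\alpha(Y_0)=0\}$. Since $\mu=\sum_Fr_\beta\beta$ on $\fr t$, we have
\begin{equation}\label{count}
\ell_F(X_0)=2\pi\Big(\nu-\sum_{\beta\in F,\ \beta(Y_0)<0}r_\beta\Big).
\end{equation}
For each $K$-conjugate $k$ of $\exp(tY_0)$ we can write $k[0]=[\phi]$ with all $\phi_j$ small, uniformly in $k$. The element $\zeta$ shifts the second coordinate of $\check R$ by $2\pi\nu$, and $K$ is transitive on $\check R$. By \eqref{future} we therefore have $k_0\in\Gg$ provided that
\begin{itemize}
\item[($*$)] for every such $k$, at most $\nu$ of the numbers $\phi_j$ are negative.
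\end{itemize}
In view of Proposition \ref{Trap}, it remains to choose $\zeta$ and $Y_0$ such that (T1), (T2) and ($*$) hold.

\emph{The classical cases.} Put $d=1$ for $\fr{sp}(2r,\R)$ and $d=2$ for $\fr{so}^*(4r)$, and let $n=dr$. Then $V$ consists of the symmetric, respectively skew-symmetric, $n\times n$ matrices, and $K$ acts through the maps $v\mapsto uvu^T$ with $u\in U(n)$. The unit $\one$ is the identity matrix, respectively the standard symplectic matrix. In the usual coordinates $\theta_1,\dots,\theta_n$ on $\fr t$, the set $\Delta$ consists of the $\theta_i+\theta_j$ with $i\leq j$, respectively $i<j$. Moreover $\mu=\frac2d\sum\theta_i$. We take
\[\zeta=\exp(2\pi,0,\dots,0),\qquad Y_0=(\underbrace{-1,\dots,-1}_{d+1},1,\dots,1).\]
Then $\nu=2/d$ and $\Phi=\{\theta_i+\theta_j\mid i\leq d+1<j\}$.

Since $r\geq3$, at least $d$ entries of $Y_0$ are equal to $1$. An element of $\fr t$ annihilated by $\Phi$ is a multiple of $Y_0$, and $\Delta$ takes both signs on $Y_0$. This proves (T1).

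Let $\alpha=\theta_i+\theta_j\in\Phi$. If $d=1$, then $r_\alpha=2$, and we complete $\alpha$ to a frame by the roots $2\theta_l$ with $l\neq i,j$. Exactly one of these is negative on $Y_0$, so \eqref{count} gives $\ell_F(X_0)=2\pi<4\pi$. If $d=2$, then frames correspond to perfect matchings of $\{1,\dots,n\}$. Choose one which matches $i$ with $j$ and matches the other two elements of $\{1,2,3\}$ with each other. Then $\ell_F(X_0)=0$. This proves (T2).

A conjugate $k$ of $\exp(tY_0)$ is given by $u=e^{it}e^{-2it\Pi}$, where $\Pi$ is an orthogonal projection of rank $d+1$. The numbers $e^{i\phi_j}$, each repeated $d$ times, are the eigenvalues of the unitary matrix
\[W:=u\one u^T\one^{-1}=e^{2it(1-\Pi)}e^{-2it\Pi'},\qquad\Pi':=\one\Pi^T\one^{-1}.\]
The Hermitian form ${\rm Im}\langle Wv,v\rangle$ is non-negative on $\ker\Pi'$, which has codimension $d+1$. So at most $d+1$ eigenvalues of $W$ have negative imaginary part. Hence at most $\lfloor(d+1)/d\rfloor=\nu$ of the $\phi_j$ are negative, which is ($*$).

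\emph{The exceptional case.} Here $\dim V=27$, $r=3$, $p=18$ and $\fr k=\R J\oplus\fr e_6$. The central elements $\exp(2\pi J)$ and $\exp(4\pi H_\alpha)$ have $\mu=6\pi$ and $\mu=4\pi$, so we can take $\zeta$ with $\nu=1$. Let $Y_0$ be a coroot of $\fr e_6$; then $\mu(Y_0)=0$.

In the classical double-six labelling of the $27$ weights, $\Delta$ consists of elements $\alpha_i$, $\beta_i$ and $\gamma_{ij}=\gamma_{ji}$, with $i\neq j$ in $\{1,\dots,6\}$. They take the values $-1$, $1$ and $0$ on $Y_0$, respectively. The frames are the triples $\{\alpha_i,\beta_j,\gamma_{ij}\}$ and the triples $\{\gamma_{ij},\gamma_{kl},\gamma_{mn}\}$ with six distinct indices. Thus $\Phi=\{\gamma_{ij}\}$.

A frame of the first kind has $\ell_F(X_0)=0$ by \eqref{count}, which gives (T2). If $Y$ is annihilated by $\Phi$, then a frame of the second kind shows that $\mu(Y)=0$. Since $\mu$ is a positive multiple of the sum of all elements of $\Delta$, this gives (T1).

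Finally let $k$ be conjugate to $\exp(tY_0)$. Then $\phi_1+\phi_2+\phi_3=\mu(k)=0$. Let $P$ be the quadratic representation of the Jordan algebra $V$. We have $P(k\one)=kk^T$, where the transpose refers to the trace form \cite[Ch.~VIII]{FK}. Both $k$ and $k^T$ fix subspaces of dimension $15$ pointwise, and these intersect nontrivially in the $27$-dimensional space $V$. So $1$ is an eigenvalue of $P(k\one)$. The eigenvalues of $P(k\one)$ are the numbers $e^{i(\phi_j+\phi_l)}$ with $j\leq l$. As the $\phi_j$ are small, we get $\phi_j+\phi_l=0$ for some $j\leq l$. Since their sum is zero, one of the three numbers $\phi_j$ vanishes and the other two are opposite. This proves ($*$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCont}]
The simple Hermitian Lie algebras of tube type are $\fr{su}(r,r)$, $\fr{so}(2,n)$ with $n\geq3$, $\fr{sp}(2r,\R)$ and $\fr{so}^*(4r)$ with $r\geq3$, and $\fr e_{7(-25)}$. For the first two series we have $\Gc=\Gm$ by Propositions \ref{SU} and \ref{SO}. For the other algebras of tube type we have $\Gc\neq\Gm$ by Proposition \ref{Tube} and \eqref{chain}. All remaining cases are covered by Proposition \ref{NonTube}.
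\end{proof}

\end{document}
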